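\documentclass[a4paper,11pt]{article}
\usepackage{geometry,amssymb,amsmath,latexsym,theorem,enumerate}
\usepackage[all]{xy}
{\theorembodyfont{\rmfamily}\newtheorem{example}{Example}[section]}
\newtheorem{prop}[example]{Proposition}
\newtheorem{thm}[example]{Theorem}
\newtheorem{cor}[example]{Corollary}
\newenvironment{proof}{\noindent{\bf Proof}\ }{\hfill$\Box$\medskip}
\def\prt{\partial}
\def\eps{\varepsilon}
\def\Eq{\mathsf{Eq}}
\def\E{\mathsf{E}}
\def\Z{\mathbb{Z}}

\begin{document}
\title{Second homotopy groups and the homotopy \\ double groupoid of a map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brown and Janelidze derive their homotopy double groupoid of a map
$q:M\to B$ from the assertion that a natural comparison map is
bijective. We show that this assertion is false in general, and give
a short elementary proof of it for every map for which it is true.
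These are the maps such that the image of $\pi_2(M,x)$ in
$\pi_2(B,qx)$ depends only on $qx$. The same argument finds the
kernel of the comparison map for arbitrary $q$, and gives a double
groupoid for every $q$ once the vertical edges are suitably
restricted.\footnote{Maths Subject Classification: 18N10, 20L05,
55Q05.}
\end{abstract}

\section*{Introduction}

The purpose of this note is to decide, by a short calculation, when a
map of spaces $q:M\to B$ gives rise to a double groupoid
\begin{equation}\label{Rho}
\vcenter{\xymatrix@=3pc{
\rho_2(q)\ar@<1ex>[r]^{\prt^-_1}\ar@<-1ex>[r]_{\prt^+_1}
 \ar@<1ex>[d]\ar@<-1ex>[d] &
\pi_1(M)\ar[l]\ar@<1ex>[d]\ar@<-1ex>[d]\\
\Eq(q)\ar[u]\ar@<1ex>[r]\ar@<-1ex>[r] & M\ar[l]\ar[u]}}
\end{equation}
in the way proposed by Brown and Janelidze in \cite{BJ}. Here
$\pi_1(M)$ is the fundamental groupoid, $\Eq(q)=M\times_BM$, and
$\rho_2(q)$ consists of homotopy classes of \emph{squares}, a square
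being two paths $f,g$ in $M$ together with a homotopy $qf\simeq qg$
rel end points.

The main result of that paper \cite[Theorem 5.1]{BJ} concerns the map
$\Xi$ which takes the class of a vertically composable pair of squares
to the pair of their classes. It states that $\Xi$ is bijective for
every $q$, and the double groupoid structure is its Corollary
5.2.\footnote{Statements and numbering from \cite{BJ} are those of the
arXiv version. We have not compared the journal version.}

\emph{In this generality both statements are false, so that no proof
of them as stated is possible.} They fail for the map
$\{x\}\sqcup S^2\to S^2$ which is the identity on $S^2$. Example
\ref{counter} checks this directly from the definitions, and locates
the faulty step in \cite{BJ}. We know of no earlier record of the
failure.

What is true for every $q$ is the following. Put
\[
H_x=q_*\pi_2(M,x)\subseteq\pi_2(B,qx),\qquad x\in M.
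\]
Then $\Xi$ is a surjective morphism of groupoids, whose objects are
the triples $(x,y,z)$ with $qx=qy=qz$, and its kernel at such a triple
is
\[
H_y\big/\big((H_x\cap H_y)+(H_y\cap H_z)\big).
\]
Each of the two statements of Brown and Janelidze holds if and only if
\begin{equation}
H_x=H_y\quad\text{whenever}\quad qx=qy. \tag{H}
\end{equation}
This condition is satisfied by their examples of inclusions, product
projections and the foliated M\"obius band.

The proof is short for two reasons:\\
(i) $\Xi$ respects the horizontal composition, so injectivity need be
tested only at constant squares, where everything takes place in one
abelian group $\pi_2(B,qx)$; and\\
(ii) a homotopy of squares is a square in a path space, so its
existence is one equation in a fundamental groupoid.\\
There is then no inverse map to be proved well defined, and we need no
connections, pasting of 3-cubes, simplicial sets, Galois theory or
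exact sequences.

We add some background, and the sources of the ideas used. Fundamental
groupoids on a set of base points are due to Brown \cite{Br67}. Brown
and Higgins \cite{BH} constructed the homotopy double groupoid of a
pair of spaces, showing that composition is well defined by filling a
hollow cube between two homotopies. The geometric argument in
\cite{BJ} is of that kind. The related 2-groupoid of a map is due to
Kamps and Porter \cite{KP}, extending work of Loday \cite{Lo}.

The closest precedent for (H) is in a later note of Brown
\cite[Section 2]{Br09}. For a space with two subspaces he obtains a
different double groupoid, again by filling a cube, on the assumption
that the second homotopy groups of the subspaces have the same image
in that of the space. Our groupoid $G(X)$ is the familiar one formed
by the 1-cells and 2-cells of the homotopy bigroupoid \cite{HKK}, and
the preimage which shows $\Xi$ to be surjective is the one written
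down in \cite{BJ}. Finally, the homomorphism $\delta$ below is a
concrete form of the boundary in the Mayer--Vietoris sequence of a
homotopy pullback \cite{DR}; see \cite{BHK} for a version for
groupoids. No theorem from these papers is assumed.

\section{Squares and their homotopies}

Let $q:M\to B$ be any map of topological spaces, and let $I=[0,1]$.
Path spaces have the compact-open topology, and $\eps x$ is the
constant path at $x$.

The set $R_2(q)$ of \emph{squares} consists of the triples
$(f,\alpha,g)$ in which $f,g:I\to M$ and $\alpha:I^2\to B$ satisfy
\[
\alpha(0,t)=qf(t),\qquad \alpha(1,t)=qg(t),
\]
and $\alpha(s,0),\alpha(s,1)$ are independent of $s$. The top and
bottom edges $\prt^-_1,\prt^+_1$ of this square are $f,g$, and its
vertices are their end points. A \emph{composable pair} is a pair of
squares $(f,\alpha,g),(g,\beta,k)$. Its vertical composite is
$(f,\alpha\circ_1\beta,k)$, where $\circ_1$ is concatenation in $s$.
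The horizontal composition $\circ_2$ is concatenation in $t$. A
\emph{homotopy rel vertices} of squares, or of composable pairs, is a
continuous family of them in which the vertices stay fixed. We write
$\rho_2(q)$ for the set of classes of squares, and $T(q)$ for the set
of classes of composable pairs. The latter is called
$\pi_0^v(R_2(q)\,{}_{\prt^+_1}\!\times_{\prt^-_1}R_2(q))$ in
\cite{BJ}.

Both sets are fundamental groupoids on sets of base points. Let
\[
M'=\{(x,\mu,y)\in M\times B^I\times M\mid \mu(0)=qx,\ \mu(1)=qy\},
\]
and let $M''=M'\times_MM'$ be the space of all $(x,\mu,y,\nu,z)$ with
$(x,\mu,y),(y,\nu,z)\in M'$. Taking $\mu,\nu$ constant, we regard
$\Eq(q)$ as a subset of $M'$ and $M\times_BM\times_BM$ as a subset of
$M''$. If $t$ is used as the path parameter, the definitions say that
\[
\rho_2(q)=\pi_1(M',\Eq(q)),\qquad
T(q)=\pi_1(M'',M\times_BM\times_BM),
\]
with composition $\circ_2$. Hence the two projections $M''\to M'$
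induce a morphism of groupoids
\begin{equation}\label{Xi}
\Xi:T(q)\to\rho_2(q)\times_{\pi_1(M)}\rho_2(q),
\end{equation}
which is the identity on the objects $(x,y,z)$. This is the map of
\cite[Theorem 5.1]{BJ}.

For calculation we use the other parameter $s$. For a space $X$, let
$G(X)$ be the disjoint union, over $x,x'\in X$, of the fundamental
groupoids of the spaces of paths from $x$ to $x'$. Its objects are the
paths in $X$, and an arrow $f\to g$ is a class rel $\prt I^2$ of
homotopies $f\simeq g$ rel end points. We write the composition, which
is induced by $\circ_1$, as juxtaposition from left to right. The
vertex group at $\eps x$ is the abelian group $\pi_2(X,x)$, which we
also write additively; as usual its addition is induced by $\circ_2$
as well as by $\circ_1$. The map $q$ induces a morphism
$q:G(M)\to G(B)$.

If $a,b$ are the classes in $G(B)$ of $\alpha,\beta$, we write
\[
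[f,a,g]\in\rho_2(q),\qquad [f,a,g,b,k]\in T(q)
\]
for the classes of $(f,\alpha,g)$ and of the pair
$(f,\alpha,g),(g,\beta,k)$. Inside these brackets we abbreviate
$\eps x$ to $x$.

\begin{prop}\label{rel}
These classes do not depend on the representatives of $a,b$. Further:
\begin{enumerate}[(a)]
\item $[f,a,g]=[f',a',g']$ if and only if there are arrows
$\phi:f\to f'$, $\psi:g\to g'$ in $G(M)$ such that
\[a'=(q\phi)^{-1}a\,(q\psi);\]
\item $[f,a,g,b,k]=[f',a',g',b',k']$ if and only if there are arrows
$\phi:f\to f'$, $\psi:g\to g'$, $\chi:k\to k'$ in $G(M)$ such that
\[a'=(q\phi)^{-1}a\,(q\psi),\qquad b'=(q\psi)^{-1}b\,(q\chi).\]
\end{enumerate}
\end{prop}

\begin{proof}
Take squares $(f,\alpha,g)$, $(f',\alpha',g')$ and homotopies rel end
points $f_u:f\simeq f'$, $g_u:g\simeq g'$, with classes $\phi,\psi$.
Let $P$ be the space of paths in $B$ from $qf(0)$ to $qf(1)$. To
complete $f_u,g_u$ to a homotopy $(f_u,\alpha_u,g_u)$ between the two
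squares is to give a map
\[
I^2\to P,\qquad (s,u)\mapsto\alpha_u(s,-),
\]
whose sides $u=0$, $u=1$, $s=0$, $s=1$ are the paths
$\alpha,\alpha',qf_u,qg_u$ in $P$. Such a map exists if and only if
the boundary loop is null-homotopic, that is, if and only if
$a\,(q\psi)=(q\phi)\,a'$. This gives (a). Applying it to both squares
of a pair, with the same $g_u$, gives (b). The case where the
homotopies of the edges are constant gives the first assertion.
\end{proof}

\section{When is the comparison map bijective?}

\begin{thm}\label{main}
For every map $q:M\to B$ the morphism $\Xi$ is surjective, and its
kernel at the object $(x,y,z)$ is isomorphic to
\begin{equation}\label{ker}
H_y\big/\big((H_x\cap H_y)+(H_y\cap H_z)\big).
\end{equation}
Hence $\Xi$ is a bijection if and only if $q$ satisfies {\rm (H)}.
\end{thm}

\begin{proof}
Let $([f,a,g],[h,b,k])$ belong to the codomain of $\Xi$, so that there
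is an arrow $\xi:g\to h$ in $G(M)$. By Proposition \ref{rel}(a),
\begin{equation}\label{top}
[h,b,k]=[g,(q\xi)b,k].
\end{equation}
The given pair is therefore $\Xi[f,a,g,(q\xi)b,k]$, and $\Xi$ is
surjective.

Let $K$ be the kernel of $\Xi$ on the vertex group at $(x,y,z)$. For
$c\in H_y$ we have $[x,c,y]=[x,0,y]$ by Proposition \ref{rel}(a). So
there is a homomorphism
\[
\delta:H_y\to K,\qquad c\mapsto[x,c,y,0,z].
\]

We show that $\delta$ is onto. Let $[f,a,g,b,k]\in K$. This means that
$[f,a,g]=[x,0,y]$ and $[g,b,k]=[y,0,z]$, so there are arrows
$\phi:f\to\eps x$, $\ \psi',\psi:g\to\eps y$, $\ \chi:k\to\eps z$ in
$G(M)$ with
\[
a=(q\phi)(q\psi')^{-1},\qquad b=(q\psi)(q\chi)^{-1}.
\]
Then $\psi'^{-1}\psi\in\pi_2(M,y)$, and Proposition \ref{rel}(b),
applied with $\phi,\psi,\chi$, gives
\[
[f,a,g,b,k]=[x,q(\psi'^{-1}\psi),y,0,z]=\delta\big(q(\psi'^{-1}\psi)\big).
\]

By Proposition \ref{rel}(b) again, $\delta(c)=\delta(0)$ if and only
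if $c=-u+v$ and $0=-v+w$ for some $u\in H_x$, $v\in H_y$, $w\in H_z$.
These equations force $v=w\in H_y\cap H_z$ and
$u=v-c\in H_x\cap H_y$. So the kernel of $\delta$ is
$(H_x\cap H_y)+(H_y\cap H_z)$, which proves \eqref{ker}.

A morphism of groupoids which is the identity on objects is injective
if and only if its kernels on all vertex groups are trivial. If (H)
holds, the groups \eqref{ker} are trivial. Conversely, if they are
trivial, then the case $z=x$ gives $H_y\subseteq H_x$ whenever
$qx=qy$, and (H) follows by symmetry.
\end{proof}

\section{The double groupoid of a map}

To obtain a result for all maps, we allow a choice of vertical edges.
Let $\E\subseteq\Eq(q)$ be an equivalence relation on $M$, and put
$\rho_2(q,\E)=\pi_1(M',\E)$. This consists of the classes of those
squares $(f,\alpha,g)$ for which $(f(0),g(0))$ and $(f(1),g(1))$ lie
in $\E$. Let $\Xi_\E$ be the restriction of $\Xi$ to the full
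subgroupoids on the triples of $\E$-equivalent points. We say that
$\circ_1$ is \emph{inherited} by $\rho_2(q,\E)$ if the class of the
vertical composite of two such squares depends only on their classes.
The situation of \cite[Corollary 5.2]{BJ} is $\E=\Eq(q)$.

\begin{cor}\label{double}
The following are equivalent:
\begin{enumerate}[(a)]
\item $H_x=H_y$ for all $(x,y)\in\E$;
\item $\Xi_\E$ is a bijection;
\item $\circ_1$ is inherited by $\rho_2(q,\E)$.
\end{enumerate}
When they hold, $\circ_1$ and $\circ_2$ make $\rho_2(q,\E)$ the set of
squares of a double groupoid $\rho(q,\E)$ with edge groupoids $\E$ and
$\pi_1(M)$.
\end{cor}

\begin{proof}
Theorem \ref{main} shows that (a) implies (b). Concatenation
$M''\to M'$ induces a morphism of groupoids
\[
m:T(q)\to\rho_2(q),\qquad [f,a,g,b,k]\mapsto[f,ab,k].
\]
If (b) holds then $m\,\Xi_\E^{-1}$ is the composition required in (c).
Suppose (c) holds, and let $(x,y)\in\E$, $c\in H_y$. Composing both
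sides of $[x,c,y]=[x,0,y]$ vertically with $[y,0,x]$, we get
$[x,c,x]=[x,0,x]$. So $c\in H_x$ by Proposition \ref{rel}(a), and (a)
follows by symmetry.

Now assume these conditions. Using \eqref{top} twice, we can write any
three vertically composable classes as $[f,a,g]$, $[g,b,k]$,
$[k,c,l]$. Since $[f,a,g]\circ_1[g,b,k]=[f,ab,k]$, the groupoid laws
of $G(B)$ show that $\circ_1$ is associative, with identities
$[f,1,f]$ and inverses $[g,a^{-1},f]$. The source, target, identity
and inverse maps for $\circ_1$ are induced by continuous maps between
the spaces $M$ and $M'$, and so are morphisms for the horizontal
compositions. So is $m\,\Xi_\E^{-1}$, and this last fact is the
interchange law. On objects these morphisms give the groupoid
structure of $\E$.
\end{proof}

Thus \emph{every} map $q$ has a homotopy double groupoid
$\rho(q,\E_q)$, where
\[
\E_q=\{(x,y)\in\Eq(q)\mid H_x=H_y\},
\]
and $\E_q$ is the largest equivalence relation for which the
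construction succeeds. It equals $\Eq(q)$ precisely when (H) holds.

\section{Examples}

We begin with three examples in which the assertions of \cite{BJ}
fail. The failures in the first two are verified without using our
theorem.

\begin{example}\label{counter}
{\bf A point and a sphere.}
Let $B=S^2$ and $M=\{x\}\sqcup S^2$. Let $q$ be the identity on $S^2$
and send $x$ to a point $y\in S^2$. Then $H_x=0$ and $H_y=\Z$, so the
kernel of $\Xi$ at $(x,y,x)$ is infinite cyclic.

For a direct check, let $\alpha:(I^2,\prt I^2)\to(S^2,y)$ have degree
one, and let $e:I^2\to S^2$ be constant at $y$. The formulae
\[
\alpha_u(s,t)=\alpha(us,t),\qquad g_u(t)=\alpha(u,t)
\]
define a homotopy rel vertices $(\eps x,\alpha_u,g_u)$ from
$(\eps x,e,\eps y)$ to $(\eps x,\alpha,\eps y)$. Hence the classes of
the two composable pairs
\[
\big((\eps x,e,\eps y),(\eps y,e,\eps x)\big),\qquad
\big((\eps x,\alpha,\eps y),(\eps y,e,\eps x)\big)
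\]
have the same image under $\Xi$. Their vertical composites are
$(\eps x,e,\eps x)$ and $(\eps x,\alpha\circ_1e,\eps x)$. Since $x$ is
isolated in $M$, a homotopy rel vertices between these would keep both
edges equal to $\eps x$. It would then be a homotopy rel $\prt I^2$
between maps of degrees $0$ and $1$, which is impossible. So $\circ_1$
is not inherited. Since homotopic pairs have homotopic composites,
$\Xi$ is not injective.

The definition of a homotopy of pairs in \cite{BJ} explicitly fixes
only the vertices $f(0)$ and $k(1)$. This makes no difference here:
the fibres of $q$ are discrete, so fixing these two vertices fixes all
six.

Nor can another vertical composition make \eqref{Rho} a double
groupoid in this example. By Proposition \ref{rel}(a), the elements of
$\rho_2(q)$ with top and bottom edges $[\eps x]$ correspond to
$\pi_2(B,y)/H_x=\Z$, and those with top and bottom edges $[\eps y]$
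correspond to $\pi_2(B,y)/H_y=0$. These would be the vertex groups of
a groupoid at two objects joined by the arrow $[x,0,y]$, and so would
be isomorphic.

The faulty step in \cite{BJ} occurs in the proof that the proposed
inverse $\Phi$ of $\Xi$ is well defined. Filling a cube $\zeta$ leaves
a face $\prt^+_2\zeta$, which is a singular 2-sphere in $M$ based at
$g(1)$. This face is then concatenated with a homotopy $\lambda_3$ of
paths ending at $k(1)$. That requires $g(1)=k(1)$, whereas only
$qg(1)=qk(1)$ is known. Condition (H) says that such a sphere can be
replaced by one based at $k(1)$ with the same class in $B$.
\hfill$\Box$
\end{example}

\begin{example}
{\bf A fibration.}
The Galois theoretic construction in \cite{BJ} meets the same
obstruction. Let $B=S^2$, let $P$ be the space of paths in $B$
starting at a fixed point, and let $Y=P\sqcup S^2$. The end point map
on $P$ and the identity on $S^2$ define a Serre fibration $p:Y\to B$
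with a section. The space $Y\times_BY\times_BY$ has the open and
closed subspace
\[
P\times_BS^2\times_BP\cong\Omega S^2,
\]
whose fundamental group is $\Z$. The two projections send this
subspace into $P\times_BS^2$ and $S^2\times_BP$, which are
homeomorphic to $P$ and so are contractible. Hence
\[
\pi_1(Y\times_BY\times_BY)\to
\pi_1(Y\times_BY)\times_{\pi_1(Y)}\pi_1(Y\times_BY)
\]
is not injective. The singular complex functor preserves pullbacks and
fundamental groupoids, and takes $p$ to a surjective fibration of Kan
complexes. So \cite[Proposition 1.3]{BJ}, according to which this
morphism is an isomorphism for every such fibration, also needs a
further hypothesis. \hfill$\Box$
\end{example}

\begin{example}
{\bf A simply connected domain.}
Let $M$ be the interval $[0,1]$ with a 2-sphere attached at $0$, and
let $q:M\to B=S^1\vee S^2$ identify $0$ with $1$. The universal cover
of $B$ is a line with a 2-sphere at each integer, and $\pi_2(B)$ is
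free abelian on these spheres. The groups $H_0$ and $H_1$ are
generated by two adjacent spheres, so $H_0\cap H_1=0$ and the kernel
of $\Xi$ at $(0,1,0)$ is $\Z$. Thus the failure also occurs for a
surjective map of finite complexes with simply connected domain.
\hfill$\Box$
\end{example}

\begin{example}
{\bf Maps satisfying (H).}
Condition (H) is immediate if $q$ is injective, and for an inclusion
we obtain the 2-groupoid of a pair considered by Moerdijk and Svensson
\cite{MS}. It holds if $H_x=\pi_2(B,qx)$ for all $x$, as for product
projections and covering maps. It holds if $H_x=0$ for all $x$, as for
the projection of the M\"obius band to $S^1$, with either the usual
topology or the leaf topology of its foliation by circles.

Further, if $qx=qy$ and $l$ is a path from $x$ to $y$ in $M$, then the
action of the loop $ql$ on $\pi_2(B,qx)$ carries $H_x$ onto $H_y$, by
naturality of change of base point. So (H) holds whenever $l$ can
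always be chosen so that $ql$ acts trivially. This is the case if the
fibres of $q$ are path connected. It is also the case if $M$ is path
connected and either $q$ is surjective on fundamental groups or
$\pi_1(B)$ acts trivially on $\pi_2(B)$. For all these maps the two
statements of Brown and Janelidze are valid. \hfill$\Box$
\end{example}

\begin{example}
{\bf The 2-groupoid of a map.}
For any $q$, the equality relation on $M$ satisfies condition (a) of
Corollary \ref{double}. The resulting double groupoid has only
identity vertical edges, and is the 2-groupoid which
\cite[Example 6.2]{BJ} identifies with that of Kamps and Porter
\cite{KP}. It therefore exists without any hypothesis on $q$, and is
always contained in $\rho(q,\E_q)$. \hfill$\Box$
\end{example}

\end{document}
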